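\documentclass[10pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\overline{\gamma}}
\newcommand{\mug}{\mu^{\overline{\gamma}}}
\newcommand{\Sp}{\mathbb{S}_{+}^{N}}
\newcommand{\T}{\mathbb{T}_{+}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\F}{\mathcal{F}}

\title{Moderate Deviations of the Random Riccati Equation:\\ A Short Proof by Renewal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the observations of a Kalman filter arrive as a Bernoulli process with rate $\g>0$, its error covariance has a unique invariant distribution $\mu^{\g}$. Kar and Moura proved that, as $\g\uparrow1$, these distributions satisfy a moderate deviations principle (MDP) with a good rate function, which counts the packet losses needed to reach a given matrix from the Riccati fixed point. We give a short proof under the same assumptions. Conditioning on the last $k$ losses writes $\mu^{\g}$ as $(1-\g)^{k}$ times a series. On a closed set that cannot be reached with fewer than $k$ losses, only finitely many terms of this series are non-zero. The two MDP bounds and the goodness of the rate function follow directly. So does a sharper result: the constant in front of the power law is the number of cheapest loss patterns that produce the event.
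\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

A Kalman filter that receives its data over a lossy network has a random error covariance. In the model of Sinopoli \emph{et al.}~\cite{Sinopoli}, packets arrive independently with probability $\g$, and the covariance obeys a random Riccati equation (RRE). Its convergence to an invariant distribution $\mug$ was studied in~\cite{KSM,Censi}, and bounds on its distribution at fixed $\g$ were given in~\cite{Shi}. Kar and Moura~\cite{KM} determined the behavior of $\mug$ as the channel becomes reliable. Their main theorem is an MDP: the probability of a rare event decays as a power of $1-\g$, and the exponent is the least number of losses that can cause the event.

The proof in~\cite{KM} estimates finite-time distributions and passes to the weak limit. It replaces the rate function by its lower semicontinuous regularization, proves the upper bound on compact sets through their $\varepsilon$-neighborhoods, extends it to closed sets by a tightness estimate, and finally shows that the regularization changed nothing. The method was carried over to distributed filtering in~\cite{Li}. We are not aware of a different proof in the literature.

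This paper avoids all of these steps by working with the invariance equation itself. Its contributions are as follows.
\begin{enumerate}
\item \textbf{One identity for both bounds.} We expand $\mug$ over the positions of the last $k$ losses (Lemma~\ref{lem:renewal}). Counting the non-zero terms gives the upper bound, for all closed sets at once. Keeping a single term gives the lower bound.
\item \textbf{One induction for the topology.} The number of non-zero terms is finite (Lemma~\ref{lem:finite}). The same fact shows that the rate function has compact level sets.
\item \textbf{Exact constants.} Taking limits term by term gives the leading constant in the probability of a rare event (Theorem~\ref{thm:sharp}), which an MDP does not determine.
\end{enumerate}

Two ingredients have counterparts in~\cite{KM}. The use of uniform convergence of the Riccati iterates is due to that paper (Lemma~III.7 there), and we reprove this convergence by a comparison argument. Our Lemma~\ref{lem:finite} takes the place of its truncation lemma (Lemma~VI.5 there), which is proved by contradiction and extraction of subsequences. The proof becomes short once the closed set is allowed to change in the induction. Decomposing at the last occurrence of an event is a standard device of renewal theory. No result of~\cite{KM} or~\cite{KSM} is assumed below. From systems theory we use only the two textbook facts stated in Subsection~\ref{setup}.

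Section~\ref{prob} describes the model, and Section~\ref{approx} collects the deterministic tools. The main results are stated in Section~\ref{main}. Section~\ref{inv} proves the two lemmas, and Section~\ref{proofs} deduces the theorems. Section~\ref{example} treats an example and Section~\ref{concl} concludes. The appendices prove the facts about the Riccati operator and construct $\mug$.

\subsection{Notation and Preliminaries}

We write $\T=\{0,1,2,\dots\}$. The set $\Sp$ of real symmetric positive semidefinite $N\times N$ matrices carries the spectral norm, and $X\preceq Y$ means $Y-X\in\Sp$. Topological notions, including the interior $\Gamma^{\circ}$ and closure $\overline{\Gamma}$, are relative to $\Sp$. For a map $f$, we denote by $f^{n}$ its $n$-th iterate and by $f^{-1}\Gamma$ the preimage of $\Gamma$. By convention, $\inf\emptyset=\infty$ and $\ln0=-\infty$.

\begin{definition}[MDP]
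Probability measures $\{\mug\}_{0<\g<1}$ on $\Sp$ satisfy an MDP at scale $-\ln(1-\g)$ with good rate function $I:\Sp\to[0,\infty]$ if $\{I\le a\}$ is compact for every $a<\infty$ (so that $I$ is lower semicontinuous) and
\begin{align}
\liminf_{\g\uparrow1}\frac{\ln\mug(\mathcal{O})}{-\ln(1-\g)}&\ge-\inf_{\mathcal{O}}I
&&\text{for all open }\mathcal{O},\label{eq:lower}\\
\limsup_{\g\uparrow1}\frac{\ln\mug(\F)}{-\ln(1-\g)}&\le-\inf_{\F}I
&&\text{for all closed }\F.\label{eq:upper}
\end{align}
\end{definition}

\section{Problem Formulation}
\label{prob}

\subsection{Setup}
\label{setup}

Consider the system $\mathbf{x}_{t+1}=A\mathbf{x}_{t}+\mathbf{w}_{t}$, $\mathbf{y}_{t}=C\mathbf{x}_{t}+\mathbf{v}_{t}$, with $\mathbf{x}_{t}\in\mathbb{R}^{N}$ and $\mathbf{y}_{t}\in\mathbb{R}^{M}$, driven by independent white Gaussian noises of covariances $Q$ and $R$. We keep the hypothesis of~\cite{KM} throughout.

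\textbf{Assumption (E)}: $Q$ and $R$ are positive definite, and $(C,A)$ is observable.

Let $\gamma_{t}=1$ if $\mathbf{y}_{t}$ reaches the filter and $\gamma_{t}=0$ if it is lost. The $\gamma_{t}$ are i.i.d.\ with mean $\g$. The conditional prediction error covariance satisfies the RRE $P_{t+1}=f_{\gamma_{t}}(P_{t})$, where the Lyapunov and Riccati operators
\begin{align*}
f_{0}(X)&=AXA^{T}+Q,\\
f_{1}(X)&=AXA^{T}+Q-AXC^{T}(CXC^{T}+R)^{-1}CXA^{T}
\end{align*}
are continuous maps of $\Sp$ into itself. A probability measure $\mu$ is invariant for the RRE if
\begin{equation}
\label{eq:inv}
\mu(\Gamma)=(1-\g)\,\mu(f_{0}^{-1}\Gamma)+\g\,\mu(f_{1}^{-1}\Gamma)
\qquad\text{for all Borel sets }\Gamma.
\end{equation}

We use two classical consequences of (E).
\begin{itemize}
\item \emph{Kalman's theorem} (see~\cite[Ch.~4]{AM}): $f_{1}$ has a fixed point $P^{\ast}\in\Sp$, and $f_{1}^{n}(X)\to P^{\ast}$ for each fixed $X\in\Sp$.
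\item \emph{Pole placement}~\cite{Wonham}: there is a real $N\times M$ matrix $D$ with $(A-DC)^{N}=0$.
\end{itemize}

\subsection{Prior work}

The measures under study are defined by the following result of~\cite{KSM,KM}.

\begin{theorem}
\label{thm:exist}
For each $\g\in(0,1]$, the RRE has exactly one invariant probability measure $\mug$, and $P_{t}$ converges in distribution to $\mug$ from every $P_{0}\in\Sp$.
\end{theorem}

A short proof is included in Appendix~\ref{app:exist}. The only property of $\mug$ needed for the MDP is~\eqref{eq:inv}.

\section{A key approximation result}
\label{approx}

\subsection{Strings and the rate function}

\begin{definition}[Rate function~\cite{KM}]
\label{def:rate}
A string is a finite, possibly empty, sequence $(f_{i_{1}},\dots,f_{i_{n}})$ with $i_{r}\in\{0,1\}$. Its value is $f_{i_{1}}\circ\cdots\circ f_{i_{n}}(P^{\ast})$. For $X\in\Sp$, let $I(X)$ be the least number of $f_{0}$'s in a string with value $X$, and let $I(X)=\infty$ if there is no such string.\footnote{The constraint that the value be $X$ is omitted from the display in~\cite[Theorem~IV.2]{KM}, but is used throughout the proof there.}
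\end{definition}

We cut strings into blocks, each consisting of one loss and the arrivals that follow it. For $j\in\T$ and $\bj=(j_{1},\dots,j_{k})\in\T^{k}$, put
\[
g_{j}=f_{1}^{j}\circ f_{0},\qquad
g_{\bj}=g_{j_{1}}\circ\cdots\circ g_{j_{k}},\qquad
|\bj|=j_{1}+\cdots+j_{k}.
\]
For $k=0$ there is one tuple, the empty one, and $g_{\bj}$ is the identity. A composition containing $f_{0}$ exactly $k$ times has the form $g_{\bj}\circ f_{1}^{m}$ with $\bj\in\T^{k}$. Since $f_{1}^{m}(P^{\ast})=P^{\ast}$,
\begin{equation}
\label{eq:rate}
I(X)=\inf\left\{k\in\T~\middle|~X=g_{\bj}(P^{\ast})\text{ for some }\bj\in\T^{k}\right\}.
\end{equation}
In particular, $I$ vanishes at $P^{\ast}$ and nowhere else, and
\begin{equation}
\label{eq:step}
I(g_{j}(X))\le I(X)+1,\qquad j\in\T,\ X\in\Sp.
\end{equation}

\subsection{Uniform convergence of the Riccati iterates}

The next lemma contains everything we need about the two operators. It is proved in Appendix~\ref{app:ric}.

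\begin{lemma}
\label{lem:ric}
\emph{(i)} If $X,Y\in\Sp$, $\lambda\ge1$ and $X\preceq\lambda Y$, then $f_{i}(X)\preceq\lambda f_{i}(Y)$ for $i=0,1$. In particular, $f_{0}$ and $f_{1}$ preserve order.

\emph{(ii)} $P^{\ast}$ is positive definite, and $f_{1}^{n}\to P^{\ast}$ uniformly on $\Sp$.
\end{lemma}

\section{Main Results and Discussions}
\label{main}

The first two theorems recover Theorems~IV.1 and~IV.2 of~\cite{KM}. The second is the main theorem of that paper.

\begin{theorem}
\label{thm:conv}
For every open set $U$ containing $P^{\ast}$, there is a constant $c$ such that $\mug(\Sp\setminus U)\le c\,(1-\g)$ for all $\g\in(0,1)$. In particular, $\mug$ converges weakly to $\delta_{P^{\ast}}$ as $\g\uparrow1$.
\end{theorem}

\begin{theorem}
\label{thm:mdp}
As $\g\uparrow1$, the measures $\mug$ satisfy an MDP at scale $-\ln(1-\g)$, and the function $I$ of Definition~\ref{def:rate} is its good rate function.
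\end{theorem}

The MDP determines a probability only up to a factor $(1-\g)^{o(1)}$. To identify this factor, count the patterns of $k$ losses that lead from $P^{\ast}$ into $\Gamma$:
\[
\nu_{k}(\Gamma)=\#\left\{\bj\in\T^{k}~\middle|~g_{\bj}(P^{\ast})\in\Gamma\right\}.
\]

\begin{theorem}
\label{thm:sharp}
Let $\Gamma$ be a Borel set with $k=\inf_{\overline{\Gamma}}I<\infty$. Then
\[
\nu_{k}(\Gamma^{\circ})\le\liminf_{\g\uparrow1}\frac{\mug(\Gamma)}{(1-\g)^{k}}
\le\limsup_{\g\uparrow1}\frac{\mug(\Gamma)}{(1-\g)^{k}}\le\nu_{k}(\overline{\Gamma})<\infty.
\]
\end{theorem}

Thus, if no boundary point of $\Gamma$ has $I=k$, the ratio $\mug(\Gamma)/(1-\g)^{k}$ converges to the positive integer $\nu_{k}(\Gamma)$.

\section{Renewal expansion of the invariant distributions}
\label{inv}

The first lemma decomposes $\mug$ according to the positions of the last $k$ losses.

\begin{lemma}
\label{lem:renewal}
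For $0<\g<1$, $k\in\T$ and every Borel set $\Gamma$,
\begin{equation}
\label{eq:renewal}
\mug(\Gamma)=(1-\g)^{k}\sum_{\bj\in\T^{k}}\g^{|\bj|}\,\mug\big(g_{\bj}^{-1}\Gamma\big).
\end{equation}
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Substituting~\eqref{eq:inv} repeatedly into its own last term gives
\[
\mug(\Gamma)=(1-\g)\sum_{j=0}^{n-1}\g^{j}\mug\big(g_{j}^{-1}\Gamma\big)
+\g^{n}\mug\big((f_{1}^{n})^{-1}\Gamma\big).
\]
Letting $n\to\infty$ proves the case $k=1$. Applying that case $k$ times proves~\eqref{eq:renewal}.
\end{proof}

The second lemma says when the series is a finite sum.

\begin{lemma}
\label{lem:finite}
Let $k\in\T$, and let $\F$ be a closed set on which $I\ge k$. Then the set
\[
J_{k}(\F)=\left\{\bj\in\T^{k}~\middle|~g_{\bj}^{-1}\F\neq\emptyset\right\}
\]
is finite.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $\F$ simultaneously. For $k=0$ there is only one tuple. Let $k\ge1$. Then the closed set $\F$ does not contain $P^{\ast}$, so by Lemma~\ref{lem:ric}(ii) there is an $n$ such that $f_{1}^{j}(\Sp)$ misses $\F$ for all $j\ge n$. Hence $g_{j}^{-1}\F=\emptyset$ for $j\ge n$, and
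\[
J_{k}(\F)=\bigcup_{j<n}\ \{j\}\times J_{k-1}\big(g_{j}^{-1}\F\big).
\]
Each set $g_{j}^{-1}\F$ is closed by continuity, and $I\ge k-1$ on it by~\eqref{eq:step}. The right side is therefore finite by the induction hypothesis.
\end{proof}

\section{Proofs of Theorems}
\label{proofs}

Every term of the series in~\eqref{eq:renewal} lies in $[0,1]$. So if $\F$ is closed and $I\ge k$ on $\F$, then
\begin{equation}
\label{eq:bound}
\mug(\F)\le\#J_{k}(\F)\,(1-\g)^{k},\qquad 0<\g<1.
\end{equation}
The constant $\#J_{k}(\F)$ does not depend on $\g$, and it is finite by Lemma~\ref{lem:finite}.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Since $I\ge1$ away from $P^{\ast}$, we may take $\F=\Sp\setminus U$ and $k=1$ in~\eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mdp}]
\emph{Upper bound.} By~\eqref{eq:bound}, the left side of~\eqref{eq:upper} is at most $-k$ for every $k\in\T$ with $k\le\inf_{\F}I$. This infimum is an integer or $\infty$, so~\eqref{eq:upper} follows.

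\emph{Lower bound.} Let $\mathcal{O}$ be open. We may assume that $k=\inf_{\mathcal{O}}I$ is finite. By~\eqref{eq:rate}, there is $\bj\in\T^{k}$ such that the open set $g_{\bj}^{-1}\mathcal{O}$ contains $P^{\ast}$. Keeping only this term in~\eqref{eq:renewal} and using Theorem~\ref{thm:conv}, we get
\[
\frac{\mug(\mathcal{O})}{(1-\g)^{k}}\ge\g^{|\bj|}\mug\big(g_{\bj}^{-1}\mathcal{O}\big)\longrightarrow1
\qquad\text{as }\g\uparrow1.
\]
This gives~\eqref{eq:lower}.

\emph{Goodness.} We show by induction that $L_{k}=\{I\le k\}$ is compact, starting from $L_{-1}=\emptyset$. Given an open cover of $L_{k}$, choose finitely many members that cover $L_{k-1}$, and let $\F$ be the complement of their union. Then $\F$ is closed and $I\ge k$ on $\F$. By~\eqref{eq:rate}, each point of $L_{k}\cap\F$ equals $g_{\bj}(P^{\ast})$ for some $\bj\in J_{k}(\F)$. By Lemma~\ref{lem:finite}, only finitely many points remain to be covered, so there is a finite subcover.
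\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In~\eqref{eq:renewal}, only the finitely many $\bj\in J_{k}(\overline{\Gamma})$ contribute, and these include all tuples counted by $\nu_{k}(\overline{\Gamma})$. By Theorem~\ref{thm:conv} and the continuity of $g_{\bj}$, the term $\g^{|\bj|}\mug(g_{\bj}^{-1}\Gamma)$ tends to $1$ if $g_{\bj}(P^{\ast})\in\Gamma^{\circ}$ and to $0$ if $g_{\bj}(P^{\ast})\notin\overline{\Gamma}$. In the remaining case it lies in $[0,1]$. Summing over $\bj$ gives the claim.
\end{proof}

\section{A Scalar Example}
\label{example}

Take the system $A=\sqrt2$, $C=Q=R=1$ studied in~\cite{KM}. Here
\[
f_{0}(x)=2x+1,\qquad f_{1}(x)=3-\frac{2}{x+1},\qquad P^{\ast}=1+\sqrt2 .
\]
We have $f_{1}<3$, $P^{\ast}<3$ and $f_{0}^{3}(3)=31$, so a string with value at least $40$ must begin with four $f_{0}$'s. Also $f_{0}^{4}(P^{\ast})=31+16\sqrt2>40$. For the event $[40,\infty)$, this gives $k=4$, as found in~\cite{KM}, and a single cheapest pattern.

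The values $g_{j}(P^{\ast})\approx5.83,\ 2.71,\ 2.46,\dots$ decrease to $P^{\ast}\approx2.41$. So the event $[5/2,\infty)$ has $k=1$ and two cheapest patterns. Theorem~\ref{thm:sharp} yields
\[
\lim_{\g\uparrow1}\frac{\mug([40,\infty))}{(1-\g)^{4}}=1,\qquad
\lim_{\g\uparrow1}\frac{\mug([5/2,\infty))}{1-\g}=2.
\]

\section{Conclusions}
\label{concl}

The MDP of Kar and Moura, together with its leading constants, follows from a renewal identity and a finiteness lemma. Sections~\ref{inv} and~\ref{proofs} make no use of matrices. They apply to any family of probability measures satisfying~\eqref{eq:inv} for two continuous maps $f_{0},f_{1}$ of a metric space, provided the iterates of $f_{1}$ converge uniformly to a fixed point.

\appendices

\section{Proof of Lemma~\ref{lem:ric}}
\label{app:ric}

We use the standard comparison with filters of constant gain, as in~\cite{Sinopoli}. For an $N\times M$ matrix $K$, let
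\[
\phi_{K}(X)=(A-KC)X(A-KC)^{T}+Q+KRK^{T}.
\]
With $K_{X}=AXC^{T}(CXC^{T}+R)^{-1}$, completing the square gives
\[
\phi_{K}(X)=f_{1}(X)+(K-K_{X})(CXC^{T}+R)(K-K_{X})^{T}.
\]
Thus $f_{1}(X)\preceq\phi_{K}(X)$ for every $K$, with equality for $K=K_{X}$.

(i) Each $\phi_{K}$ is an order-preserving linear map plus a positive semidefinite constant. Hence $X\preceq\lambda Y$ with $\lambda\ge1$ implies $\phi_{K}(X)\preceq\lambda\phi_{K}(Y)$. This covers $f_{0}=\phi_{0}$. For $f_{1}$,
\[
f_{1}(X)\preceq\phi_{K_{Y}}(X)\preceq\lambda\phi_{K_{Y}}(Y)=\lambda f_{1}(Y).
\]

(ii) First, $P^{\ast}=\phi_{K_{P^{\ast}}}(P^{\ast})\succeq Q$ is positive definite. Next, choose $D$ with $(A-DC)^{N}=0$. Then $\phi_{D}^{N}(X)$ is a matrix $B$ that does not depend on $X$. Since $f_{1}\preceq\phi_{D}$ and $\phi_{D}$ preserves order, $0\preceq f_{1}^{N}(X)\preceq B$. By (i),
\[
f_{1}^{n}(0)\preceq f_{1}^{n+N}(X)\preceq f_{1}^{n}(B),\qquad X\in\Sp,\ n\in\T.
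\]
The outer terms do not depend on $X$, and both tend to $P^{\ast}$ by Kalman's theorem. \qed

\section{Proof of Theorem~\ref{thm:exist}}
\label{app:exist}

We use backward iteration~\cite{Letac}, in the monotone form that goes back to Loynes~\cite{Loynes}. Order preservation and sublinearity were applied to the RRE in~\cite{KSM}. For iterated function systems on compact spaces, the role of a single sequence of maps that shrinks the space to a point is studied in~\cite{MD}.

Let $h_{t}=f_{\gamma_{0}}\circ\cdots\circ f_{\gamma_{t-1}}$. Since the $\gamma_{t}$ are i.i.d., $h_{t}(P_{0})$ has the same law as $P_{t}$. By Lemma~\ref{lem:ric}(i), $h_{t}(0)$ is non-decreasing in $t$. Almost surely $(\gamma_{t})$ contains arbitrarily long runs of ones. Fix such a sample path.

Let $\lambda>1$. By Lemma~\ref{lem:ric}(ii), there is an $n$ with
\[
f_{1}^{n}(Y)\preceq\sqrt{\lambda}\,P^{\ast}\preceq\lambda f_{1}^{n}(0),\qquad Y\in\Sp.
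\]
Choose $s\ge n$ with $\gamma_{s-n}=\cdots=\gamma_{s-1}=1$, so that $h_{s}=h_{s-n}\circ f_{1}^{n}$. By Lemma~\ref{lem:ric}(i), $h_{s}(Y)\preceq\lambda h_{s}(0)$ for all $Y$. For $t\ge s$ the range of $h_{t}$ lies in that of $h_{s}$, and so
\[
h_{t}(0)\preceq h_{t}(X)\preceq\lambda h_{s}(0),\qquad t\ge s,\ X\in\Sp.
\]
Hence $h_{t}(0)$ is bounded and increases to a limit $Z$, and $h_{t}(0)\preceq h_{t}(X)\preceq\lambda Z$ for $t\ge s$. As $\lambda>1$ was arbitrary, $h_{t}(X)\to Z$ for every $X$.

Let $\mug$ be the law of $Z$. Then $P_{t}$ converges in distribution to $\mug$ from every initial state and, by bounded convergence, from every initial law. So no other probability measure can be invariant. For bounded continuous $\psi$, letting $t\to\infty$ in
\[
\mathbb{E}\,\psi(P_{t+1})=(1-\g)\,\mathbb{E}\,\psi(f_{0}(P_{t}))+\g\,\mathbb{E}\,\psi(f_{1}(P_{t}))
\]
shows that $\mug$ satisfies~\eqref{eq:inv}. \qed

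\end{document}
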